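# A short proof of the anisotropic Hoffman–Osserman–Schoen theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gálvez, Mira and Tassi proved that a complete multigraph of constant anisotropic mean curvature in $\mathbb R^3$ is a plane. They deduced that planes and cylinders are the only complete surfaces of constant anisotropic mean curvature whose Gauss image lies in a closed hemisphere. We give a short, self-contained proof, valid for every elliptic integrand, by comparing two elementary area estimates. It uses no curvature estimate, no compactness theorem and no previous Bernstein theorem. It also gives an effective bound for the intrinsic radius of a multigraph with nonzero constant anisotropic mean curvature.

## 1. Introduction

Let $F:\mathbb S^2\to(0,\infty)$ be smooth and elliptic, that is, $\nabla^2F+F\,\mathrm{Id}>0$. The map
$$\eta(\omega)=\nabla F(\omega)+F(\omega)\,\omega$$
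parametrizes the Wulff shape of $F$. It satisfies $\langle\eta(\omega),\omega\rangle=F(\omega)$, and $d\eta_\omega=\nabla^2F+F\,\mathrm{Id}$ is a positive symmetric endomorphism of $\omega^\perp$. Fix $\Lambda\ge1$ with
$$F\ge\Lambda^{-1},\qquad |\eta|\le\Lambda,\qquad \Lambda^{-1}\mathrm{Id}\le d\eta\le\Lambda\,\mathrm{Id}.$$
We assume no symmetry of $F$ and no bound on $\Lambda$. The letters $c,C$ denote positive constants that depend only on $\Lambda$.

A *surface* is a smooth immersion $x=(x_1,x_2,x_3):\Sigma\to\mathbb R^3$ of a connected oriented $2$-manifold without boundary, with unit normal $N$. Its anisotropic Gauss map is $\nu=\eta\circ N$, and its *anisotropic mean curvature* is $H=\operatorname{tr}d\nu$. (The opposite sign is used in [GMT].) The surface is *CAMC* if $H$ is constant, and it is a *multigraph* if $N(\Sigma)$ lies in an open hemisphere. A *CAMC cylinder* is the image of one of the smooth convex cylinders
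$$\mathcal C_e=\{\eta(\omega)+te:\ \omega\in\mathbb S^2\cap e^\perp,\ t\in\mathbb R\},\qquad e\in\mathbb S^2,$$
under a translation and a homothety of nonzero ratio.

**Theorem 1** (Gálvez–Mira–Tassi [GMT, Theorem 3.1 and Corollary 3.5]). *Let $\Sigma$ be a complete CAMC surface.*

*(a) If $\Sigma$ is a multigraph, then it is a plane.*

*(b) If $N(\Sigma)$ lies in a closed hemisphere, then $\Sigma$ is a plane or covers a CAMC cylinder.*

### Previous work

For $F=1$ this is the theorem of Hoffman, Osserman and Schoen [HOS]. For $H=0$ it is due to Jenkins [J]. Rosales [R] gave another proof of the Bernstein theorem for entire graphs. Multigraphs are stable, and Koiso and Palmer [KP] treated complete stable CAMC surfaces when the functional is close to area. Stability arguments lose a constant when the Jacobi operator is compared with the Laplacian, and recent work on stable CAMC hypersurfaces still assumes a pinching condition on $F$ [Pon].

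To my knowledge, the only proof of Theorem 1 in full is that of [GMT]. It consists of:

1. a compactness theorem based on Schauder estimates;
2. a curvature estimate, obtained by blow-up from Jenkins' theorem;
3. a proof, following [HRS], that a maximal graphical piece is asymptotic to a cylinder and extends along it;
4. two continuation arguments, one for each side of the cylinder, each ending in a comparison with the Wulff shape.

The later work [FGM] on Weingarten multigraphs develops the same method.

### What is new

We prove Theorem 1 without any of these four steps, and without quoting Jenkins' theorem. Part (a) uses only calculus with differential forms, the Hopf–Rinow theorem and geodesic polar coordinates. Part (b) also uses Hopf's strong maximum principle.

For $H\neq0$ the argument proves a stronger statement, which I have not found in the literature for general $F$. Let $\delta(p)$ be the supremum of the radii $r$ for which the intrinsic ball $B(p,r)$ has compact closure. Thus $\delta\equiv\infty$ on a complete surface.

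**Theorem 2.** *On a CAMC multigraph with $H\ne0$, every point $p$ satisfies $\delta(p)\le C/|H|$, where $C$ is computable from $\Lambda$.*

Here is the idea, for $|H|=1$ and $N_3>0$. The Jacobi equation shows that every intrinsic ball of a fixed large radius has large projected area. Now compress the surface vertically by a factor $\varepsilon$. Two explicit closed $1$-forms give bi-Lipschitz charts on the compressed surface, with constants independent of $\varepsilon$. Hence its balls of a given radius have uniformly bounded area. But one such ball contains about $1/\varepsilon$ disjoint balls of the original surface, and compression does not change projected area. This is a contradiction for small $\varepsilon$.

Several ingredients are classical. The Jacobi equation (2) is in [KP]. Testing it against negative powers of a positive solution is standard; see [FS]. The use of a radial test function together with the variation of area of geodesic discs goes back to Pogorelov [Pog]. Our closed forms are modelled on those that give isothermal coordinates on a minimal graph, and the lifting argument is like the one in Osserman's theorem on the Gauss map; see [O]. The new steps are the uniform charts for $H\neq0$, the area inequality (9), and the count that combines them.

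## 2. Two identities

Let $\Sigma$ be a CAMC surface, with induced metric $g$ and Gauss curvature $K$. Put
$$u=N_3,\qquad S=dN,\qquad A=d\eta_N,\qquad T=d\nu=AS .$$
Here $S,A,T$ are endomorphisms of the tangent plane, and $\operatorname{tr}T=H$.

Any covectors $\alpha,\beta$ on a $2$-plane satisfy $(\alpha\circ T)\wedge\beta+\alpha\wedge(\beta\circ T)=(\operatorname{tr}T)\,\alpha\wedge\beta$. This gives the first identity:
$$d\nu_3\wedge dx_i+dx_3\wedge d\nu_i=H\,dx_3\wedge dx_i,\qquad i=1,2. \tag{1}$$

Next let $Z=\nabla x_3=e_3-uN$. Then $\nabla u=SZ$ and $\nabla_\xi Z=-uS\xi$. The tangential part of $d(d\nu)=0$ reads $(\nabla_\xi T)Z=(\nabla_ZT)\xi$. Therefore $\operatorname{div}(TZ)=Z(\operatorname{tr}T)-u\operatorname{tr}(TS)$. Since $H$ is constant, we obtain the Jacobi equation
$$\operatorname{div}(A\nabla u)=-\operatorname{tr}(AS^2)\,u,\qquad\text{where }\operatorname{tr}(AS^2)\ge\Lambda^{-1}|S|^2. \tag{2}$$

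**Normalization.** By the Hopf–Rinow theorem, $\delta(p)$ is the radius of the largest open disc about $0$ on which $\exp_p$ is defined. It is therefore unchanged by passing to the universal cover. We may also rescale the surface, and rotate it together with $F$, without changing $\Lambda$. So in Sections 3 and 4, and in the proofs of Theorems 2 and 1(a), we assume that
$$\Sigma\text{ is simply connected},\qquad u>0,\qquad |H|\in\{0,1\}.$$

## 3. Upper bounds for area

For $0<\varepsilon\le1$ consider the metric
$$g_\varepsilon=dx_1^2+dx_2^2+\varepsilon^2dx_3^2$$
on $\Sigma$. Write $B_\varepsilon(q,r)$ for its open balls and $|E|_\varepsilon$ for its area. We omit the subscript for $g_1=g$, and all integrals are taken with respect to the area of $g$.

We have $\varepsilon^2g\le g_\varepsilon\le g$. Also, $\int_Eu$ is the area of $E$ in the metric $dx_1^2+dx_2^2\le g_\varepsilon$. Hence
$$B(q,r)\subset B_\varepsilon(q,r)\subset B(q,r/\varepsilon),\qquad \int_Eu\le|E|_\varepsilon. \tag{3}$$
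If $\Sigma$ is complete, all these balls have compact closure. A reader interested only in Theorem 1 can therefore ignore the compactness hypotheses below.

Set $L=6\Lambda^2$.

**Lemma 3.** *Let $q\in\Sigma$ and $s>0$. Suppose that $U=B_\varepsilon(q,L^2s)$ has compact closure and that*
$$\varepsilon\,|H|\,|x_3-x_3(q)|\le1\quad\text{on }U. \tag{4}$$
*Then*
$$\pi L^{-4}s^2\le|B_\varepsilon(q,s)|_\varepsilon\le\pi L^4s^2 .$$
*Moreover, $B_\varepsilon(q,s)$ can be covered by $M$ balls of $g_\varepsilon$-radius $s/2$, where the integer $M$ depends only on $\Lambda$.*

Since $\varepsilon x_3$ is $1$-Lipschitz for $g_\varepsilon$, condition (4) holds automatically when $|H|L^2s\le1$.

*Proof.* Define
$$\lambda=\Lambda+2-\varepsilon H\,(x_3-x_3(q)),\qquad \theta_i=(\lambda+\varepsilon\nu_3)\,dx_i-\varepsilon\nu_i\,dx_3\quad(i=1,2).$$
By (1), both forms $\theta_i$ are closed. Thus $(\theta_1,\theta_2)=d\Phi$ for a map $\Phi:\Sigma\to\mathbb R^2$ with $\Phi(q)=0$. From $\langle N,dx\rangle=0$ and $\langle N,\nu\rangle=F(N)$ we get
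$$N_1\theta_1+N_2\theta_2=-\big(\lambda u+\varepsilon F(N)\big)\,dx_3 .$$

On $U$, condition (4) gives $\lambda>0$ and $1\le\lambda+\varepsilon\nu_3\le2\Lambda+3$. Let $\xi=(\bar\xi,\xi_3)\in\mathbb R^2\times\mathbb R$ be a tangent vector at a point of $U$. Since $\lambda u\ge0$, the last identity gives
$$\varepsilon|\xi_3|\le\Lambda\,|d\Phi(\xi)|.$$
The definition of $\theta_i$ then gives
$$|\bar\xi|\le|d\Phi(\xi)|+\Lambda\varepsilon|\xi_3|\le(1+\Lambda^2)\,|d\Phi(\xi)|,\qquad |d\Phi(\xi)|\le(2\Lambda+3)|\bar\xi|+\Lambda\varepsilon|\xi_3| .$$
Consequently
$$L^{-1}|\xi|_{g_\varepsilon}\le|d\Phi(\xi)|\le L\,|\xi|_{g_\varepsilon}\quad\text{on }U. \tag{5}$$

So $\Phi|_U$ is a local diffeomorphism, and $h=\theta_1^2+\theta_2^2$ is a flat metric on $U$. Identify $T_q\Sigma$ with $\mathbb R^2$ by $d\Phi_q$, and let $D_r\subset\mathbb R^2$ be the open disc of radius $r$ about $0$. By (5), an $h$-geodesic from $q$ of length at most $\ell<Ls$ stays in the closed $g_\varepsilon$-ball of radius $L\ell$, a compact subset of $U$. The exponential map $\psi$ of $h$ at $q$ is therefore defined on all of $D_{Ls}$. Since $\Phi$ maps $h$-geodesics to straight lines, $\Phi\circ\psi=\mathrm{id}$. Thus $\psi$ is an embedding, and by (5) it changes lengths by a factor between $L^{-1}$ and $L$.

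Let $\gamma$ be a path from $q$ of $g_\varepsilon$-length less than $s$. Then $\Phi\circ\gamma$ lies in $D_{Ls}$. Both $\gamma$ and $\psi\circ\Phi\circ\gamma$ lift this path to $U$ and start at $q$, so they coincide. Hence
$$\psi(D_{s/L})\subset B_\varepsilon(q,s)\subset\psi(D_{Ls}),$$
and the area bounds follow. Finally, cover $D_{Ls}$ by $M=M(L)$ discs of radius $s/(2L)$ centred in $D_{Ls}$, and apply $\psi$. ∎

Set $\rho=1/(2L^2)$.

**Corollary 4.** *Let $|H|=1$, let $k\ge1$ be an integer, and suppose that $B_\varepsilon(p,k\rho+2)$ has compact closure. Then $|B_\varepsilon(p,k\rho)|_\varepsilon\le M^k$.*

*Proof.* Lemma 3 applies, for every $s\le2\rho$, at every point of $B_\varepsilon(p,k\rho+1)$. Suppose that $j<k$ and that $B_\varepsilon(p,j\rho)$ is covered by at most $M^j$ balls of radius $\rho$, each of which meets it. This is true for $j=1$. The concentric balls of radius $2\rho$ cover $B_\varepsilon(p,(j+1)\rho)$, and each is covered by $M$ balls of radius $\rho$. Discard those that miss $B_\varepsilon(p,(j+1)\rho)$.

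By induction, $B_\varepsilon(p,k\rho)$ is covered by at most $M^k$ balls of radius $\rho$ that meet it. Each has $g_\varepsilon$-area at most $\pi L^4\rho^2<1$. ∎

## 4. A lower bound for projected area

Let $v=\log u$, let $a\in\{0,\tfrac12\}$, and let $\phi$ be a Lipschitz function with compact support. Multiply (2) by $u^{a-1}\phi^2$ and integrate by parts:
$$\int u^a\phi^2\Big(\operatorname{tr}(AS^2)+(1-a)\langle A\nabla v,\nabla v\rangle\Big)=2\int u^a\phi\,\langle A\nabla v,\nabla\phi\rangle .$$
Since $2\phi\langle A\nabla v,\nabla\phi\rangle\le\frac14\phi^2\langle A\nabla v,\nabla v\rangle+4\langle A\nabla\phi,\nabla\phi\rangle$, it follows that
$$\int u^a\big(|S|^2+|\nabla v|^2\big)\phi^2\le C\int u^a|\nabla\phi|^2,\qquad a\in\{0,\tfrac12\}. \tag{6}$$

**Lemma 5.** *Let $|H|=1$. There is $R\ge4$, depending only on $\Lambda$, such that*
$$\int_{B(q,R)}u>\pi L^4R^2$$
*whenever $B(q,R)$ has compact closure.*

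*Proof.* Let $R\geq4$, and suppose that $B(q,R)$ has compact closure. Write $B_t=B(q,t)$, let $r$ be the distance from $q$, and put $\phi=(R-r)_+$.

*Curvature controls area.* In geodesic polar coordinates about $q$ the area element is $J\,dr\,d\vartheta$, where $J''=-KJ$, $J(0)=0$ and $J'(0)=1$. Set $J=0$ beyond the cut point of each geodesic. Then
$$J(r,\vartheta)\le r+\int_0^r(r-t)\,(|K|J)(t,\vartheta)\,dt\qquad(0\le r<R).$$
Before the cut point this follows from Taylor's formula, and beyond it the left side is zero. Integrating in $r$ and $\vartheta$ gives
$$|B_R|\le\pi R^2+\tfrac12\int|K|\phi^2. \tag{7}$$

*The function $u$ controls curvature.* Diagonalizing $S$ shows that $|K||Z|\le|S||SZ|=|S||\nabla u|$. Since $|Z|^2+u^2=1$, we have $|Z|+u\geq1$ and $u\le\sqrt u$. Hence
$$|K|\le|K||Z|+|K|u\le u\big(|S||\nabla v|+|S|^2\big)\le2\sqrt u\,\big(|S|^2+|\nabla v|^2\big). \tag{8}$$
Combining (7), (8) and (6) with $a=\frac12$, we get $|B_R|\le\pi R^2+C\int_{B_R}\sqrt u$. As $C\sqrt u\le\frac12+\frac12C^2u$, this yields
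$$|B_R|\le2\pi R^2+C\int_{B_R}u. \tag{9}$$

*Area grows faster than quadratically.* Since $1=|\operatorname{tr}(AS)|\le C|S|$, inequality (6) with $a=0$ gives $R^2|B_{R/2}|\le C|B_R|$. The same holds with $R/2$ in place of $R$. Lemma 3 with $\varepsilon=1$ and $s=L^{-2}$ gives $|B_{R/4}|\ge c$. Therefore $|B_R|\ge cR^4$.

By (9), we conclude that $\int_{B_R}u\ge cR^4-CR^2$. This exceeds $\pi L^4R^2$ once $R$ is large in terms of $\Lambda$. ∎

## 5. Proofs of the theorems

**Proof of Theorem 2.** We have $|H|=1$. Take $R$ from Lemma 5, and put
$$k=\lceil(L^2R+R)/\rho\rceil,\qquad m=M^k,\qquad\varepsilon=\frac1{2mR}.$$
These numbers depend only on $\Lambda$. We claim that $\delta(p)\le(k\rho+2)/\varepsilon$. Suppose not. By (3), the ball $B_\varepsilon(p,k\rho+2)$ has compact closure, and so do all the balls used below.

By (3) and Lemma 5,
$$|B_\varepsilon(p,R)|_\varepsilon\ge\int_{B(p,R)}u>\pi L^4R^2 .$$
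The conclusion of Lemma 3 thus fails for $q=p$ and $s=R$, so (4) must fail. That is, $|x_3-x_3(p)|$ exceeds $1/\varepsilon=2mR$ somewhere on $B_\varepsilon(p,L^2R)$. This ball is connected, so it contains points $q_0,\dots,q_m$ with
$$|x_3(q_j)-x_3(p)|=2jR .$$

The balls $B(q_j,R)$ are pairwise disjoint, because $x_3$ is $1$-Lipschitz for $g$. By (3), they all lie in $B_\varepsilon(p,k\rho)$. Lemma 5, (3) and Corollary 4 now give
$$m+1\le\sum_{j=0}^m\int_{B(q_j,R)}u\le|B_\varepsilon(p,k\rho)|_\varepsilon\le m,$$
a contradiction. ∎

**Proof of Theorem 1(a).** By Theorem 2, $H=0$. Then (4) always holds, and Lemma 3 with $\varepsilon=1$ gives $|B(p,s)|\le Cs^2$ for all $s>0$.

Let $r$ be the distance from $p$. For an integer $k\geq 1$, apply (6) with $a=0$ to $\phi=\min\{1,(2-k^{-1}\log_2r)_+\}$:
$$\int_{B(p,2^k)}|S|^2\le\frac C{k^2}\sum_{j=k}^{2k-1}4^{-j}\,|B(p,2^{j+1})|\le\frac Ck .$$
Letting $k\to\infty$ gives $S\equiv0$. Since $\Sigma$ is complete, it is a plane. ∎

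**Proof of Theorem 1(b).** After a rotation, $u\ge0$. By (2), $\operatorname{div}(A\nabla u)\le0$. Hopf's strong maximum principle [GT, Theorem 3.5] says that a supersolution of this elliptic equation on a connected manifold is constant if it attains its minimum. So either $u>0$, and part (a) applies, or $u\equiv0$.

Suppose $u\equiv0$. Then $e_3=Z$ is tangent and $Se_3=\nabla u=0$, so $Te_3=0$. Let $\tau$ be a horizontal unit tangent vector. Since $S$ is symmetric, $S\tau=\kappa\tau$ for some $\kappa$, and
$$H=\langle T\tau,\tau\rangle=\kappa\,\langle A\tau,\tau\rangle .$$
If $H=0$, then $S\equiv0$ and $\Sigma$ is a plane.

If $H\ne0$, note that $T-H\,\mathrm{Id}$ maps both $e_3$ and $\tau$ into $\mathbb Re_3$. The horizontal part of $\nu-Hx$ is therefore constant, and after a translation it is zero. Then $Hx\in\nu+\mathbb Re_3\subset\mathcal C_{e_3}$. Thus $x$ is a local isometry from the complete surface $\Sigma$ to the CAMC cylinder $H^{-1}\mathcal C_{e_3}$, and hence a covering map. ∎

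**Remark.** The paper [GMT] also derives anisotropic versions of the theorems of Klotz–Osserman and of Meeks (Theorems 3.6 and 4.8 there). The first uses the four steps listed in Section 1 only through Theorem 1(b). The second uses them only through the height estimate for compact multigraphs with planar boundary [GMT, Lemma 4.1]. That estimate is immediate from Theorem 2: every point of a compact CAMC multigraph with $H\neq0$ lies within distance $C/|H|$ of its boundary. So the four steps are no longer needed for either application.
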